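\documentclass[pra,twocolumn,amsmath,amssymb,aps]{revtex4-1}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ef}{\varepsilon_{\rm F}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}

\begin{document}

\title{Continuity of the equation of state and the contact of the lattice
unitary Fermi gas across the superfluid transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the spin-balanced attractive Hubbard model on the cubic
lattice, which is used to simulate the unitary Fermi gas, has no first-order
transition at any nonzero temperature. At every lattice spacing the chemical
potential, the energy per particle and the contact density have unique
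thermodynamic limits. These are continuous in the normal phase, in the
superfluid phase and at the transition. The proof combines a Lee--Yang
inequality with a sum rule that expresses the pair condensate through the
one-fermion Green's function. Our estimates are not uniform in the lattice
spacing.
\end{abstract}

\maketitle

\section{Introduction}

A dilute two-component Fermi gas with infinite scattering length has no
intrinsic length scale. Its thermodynamics is described by universal
functions of $\beta\mu$, the product of inverse temperature and chemical
potential, and it becomes superfluid at a temperature $T_c$ of about one
sixth of the Fermi energy $\ef$ \cite{Ku,Jensen2}.

Since there is no small parameter, first-principles information below $T_c$
comes mainly from lattice Monte Carlo calculations \cite{Burovski}. Goulko
and Wingate \cite{GW} used the attractive Hubbard model to compute the
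chemical potential, the energy and Tan's contact on both sides of $T_c$. They
extrapolated to infinite volume at fixed lattice spacing, interpolated in
$\beta\mu$, and then extrapolated to zero filling. This procedure presupposes
that the infinite-volume observables are single valued and continuous, which
fails at a first-order transition. The behavior near $T_c$ has been debated.
An early experiment found a sharp drop of the contact \cite{Sagi}, which
Ref.~\cite{GW} did not see. Later experiments and simulations found a rapid
rise on cooling \cite{Mukherjee,Carcy,Jensen1}. The Luttinger--Ward
approximation gives multivalued thermodynamic functions there, which is
usually regarded as an artifact \cite{Haussmann}. Data at finite size and
resolution cannot exclude a small jump.

In this paper we exclude it for the Hamiltonian simulated in Ref.~\cite{GW},
at every coupling, filling and nonzero temperature. We show that all
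equilibrium states with the same parameters have the same density, kinetic
energy and contact. It follows that these quantities converge in the
thermodynamic limit and are continuous. There is no latent heat, and a
superfluid cannot coexist with a disordered phase. The result concerns each
nonzero lattice spacing; we do not control the subsequent continuum limit.

Convexity of the pressure gives such statements only outside a null set of
parameters, and that set could be the transition line. The closest rigorous
result known to us is the Lee--Yang theorem of Rayudu, Misawa, Zhao and
Takahashi \cite{RMZT}, which covers the attractive Hubbard model in a pairing
field. It leaves open the physical case of zero field, where the transition
occurs. Kubo and Kishi \cite{KK} excluded magnetic order using spin
reflection positivity \cite{Lieb}. Goto \cite{Goto} recently proved stability
of the zero-range gas and the existence of its ground-state energy density.
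For the Ising ferromagnet, continuity of the energy at all temperatures was
proved by Raoufi \cite{Raoufi}, using random currents. Our argument has two
main ingredients. One is a Lee--Yang inequality for perturbations that are
nonlocal in imaginary time, obtained with the stable-polynomial methods of
Refs.~\cite{LS,BB,MSS}. The other extends the nearest-neighbor moment sum
rule of Harris and Lange \cite{HL} to arbitrary distance.

\section{Setup}

We set $\hbar=k_B=2m=1$ and take the lattice spacing as the unit of length.
On a periodic lattice with $V=L^d$ sites the grand canonical Hamiltonian is
\begin{equation}
H=\sum_{x,y,\sigma}h_{xy}c^\dagger_{x\sigma}c_{y\sigma}
-g\sum_x n_{x\up}n_{x\dn},\qquad g>0 .
\label{eq:H}
\end{equation}
Here $h_{xx}=2d-\mu$, $h_{xy}=-1$ for nearest neighbors, and $h_{xy}=0$
otherwise. The unitary gas corresponds to $d=3$ and $g=7.914\ldots$, but we
allow any $d\ge1$, $g>0$ and $0<\beta<\infty$. We write
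\[
\Phi_x=c_{x\dn}c_{x\up},\quad S^+_x=c^\dagger_{x\up}c_{x\dn},\quad
\zeta_x=(-1)^{x_1+\dots+x_d},
\]
and $S^-_x=(S^+_x)^\dagger$. For an operator, $\Re X=(X+X^\dagger)/2$. Until
Sec.~\ref{sec:results}, $L$ is even.

An operator is \emph{quasilocal} if it is a sum $\sum_X O_X$ over connected
sets $X$ containing a fixed site, with $O_X$ supported in $X$ and
$\sum_X e^{\alpha|X|}\|O_X\|$ bounded uniformly in $L$ for some $\alpha>0$. It
is \emph{extensive} if it is the sum of the translates, by $(2\mathbb Z)^d$,
of an even quasilocal operator. A state $\omega$ of the infinite lattice is
\emph{periodic} if it is invariant under these translations. We denote by
$[B]_\omega$ the expectation per site of an extensive operator $B$, and by
$\bar\omega$ the average of $\omega$ over its $2^d$ translates. The pair
amplitude is $\varphi(\omega)=\bar\omega(\Phi_0)$.

We use four standard facts. See Ref.~\cite{BR}, Sec.~6.2, and for lattice
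fermions Refs.~\cite{AM,BdSP}.

(i) The pressure $P$ exists, and $\beta P$ is the maximum of
$s(\omega)-\beta[H]_\omega$ over periodic states, where $s$ is the entropy per
site. The same holds for any Hermitian extensive operator in place of $H$.
The maximizers, called equilibrium states, form a compact convex set $\G$.
Each is an average of extreme points of $\G$. The extreme points are ergodic:
the variance of the spatial average of an even local operator over a growing
cube tends to zero.

(ii) The entropy per site is upper semicontinuous, also along sequences of
periodic states on growing tori.

(iii) Equilibrium states satisfy the KMS condition. In particular
$\omega(\Li X)=0$ for local $X$, where $\Li X=[X,H]$.

(iv) Let $B$ be extensive and $O$ quasilocal or extensive. For $|z|$ below an
$L$-independent radius, $e^{zB}Oe^{-zB}$ is of the same kind as $O$, and its
Taylor series converges in the above norm with a smaller $\alpha$. The
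remainder after order $k$ therefore has operator norm $O(|z|^{k+1})$ or
$O(|z|^{k+1}V)$, respectively. This follows from the nested-commutator
estimate in the proof of Theorem~6.2.4 of Ref.~\cite{BR}.

By (iv) we can fix $0<s_0<\beta/2$ such that
\[
X(s)=e^{-sH}Xe^{sH}=\sum_{j\ge0}\frac{s^j}{j!}\Li^jX
\]
is quasilocal for $0\le s\le s_0$ and every on-site operator $X$. A
\emph{probe} is an extensive operator
\begin{equation}
O=\Re\sum_{x,\sigma}w_x\,a_{x+r,\sigma}\,b_{x\sigma}(s),
\label{eq:probe}
\end{equation}
where $r\in\mathbb Z^d$, $0\le s\le s_0$, $(a,b)$ is $(c^\dagger,c)$ or
$(c,c^\dagger)$, and $w_x$ is $1$ or $\zeta_x$. The probe is \emph{uniform}
if $w_x=1$. We regard probes as functions $O(\omega)=[O]_\omega$ on $\G$. The
uniform ones are the real parts of the spin-summed, spatially averaged
Green's functions at short imaginary times.

\begin{theorem}
For all $d$, $g$, $\beta$ and $\mu$ as above, every uniform probe takes the
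same value in all equilibrium states.
\end{theorem}

\section{Thermodynamic limit}

The idea of the proof is to compare two properties of the condensate density
$|\varphi|^2$. A sum rule makes it linear in the Green's function, apart from
staggered terms. A Lee--Yang inequality makes it strictly concave between
phases with different Green's functions. Both can hold only if there are no
such phases.

\subsection{A sum rule for the condensate}

For a cube $\Lambda$ of even side let
$\Phi_\Lambda=|\Lambda|^{-1}\sum_{x\in\Lambda}\Phi_x$. Define $S^\pm_\Lambda$
and $m_{\Lambda\sigma}$ in the same way as the averages of $\zeta_xS^\pm_x$
and $\zeta_xn_{x\sigma}$, and put
\begin{equation}
W_\Lambda=\Phi^\dagger_\Lambda\Phi_\Lambda
+\tfrac12\{S^+_\Lambda,S^-_\Lambda\}
+\tfrac12\bigl(m_{\Lambda\up}^2+m_{\Lambda\dn}^2\bigr).
\label{eq:W}
\end{equation}

\begin{lemma}\label{lem:sum}
There is a function $\W_\Lambda$ on $\G$ which is a uniform limit of real
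linear combinations of uniform probes and satisfies
\begin{equation}
\W_\Lambda(\omega)=\bar\omega(W_\Lambda)+O(|\Lambda|^{-1})
\ge|\varphi(\omega)|^2-O(|\Lambda|^{-1}),
\label{eq:Wbound}
\end{equation}
uniformly in $\omega$.
\end{lemma}

\begin{proof}
Let $A_{x\sigma}=n_{x,-\sigma}c_{x\sigma}$. Take $y\ne x$ at graph distance
$j$, and let $N_{xy}$ be the number of shortest paths from $x$ to $y$. Expand
$\Li^jA_{x\up}$ into nested commutators with the site and bond terms of $H$.
A term can reach $y$ only if its $j$ commutators are taken with the bonds of
a shortest path, in order. It then moves one of the three factors of
$A_{x\up}=c^\dagger_{x\dn}c_{x\dn}c_{x\up}$ from $x$ to $y$. Each step gives a
sign $+1$ for a creation operator and $-1$ for an annihilation operator. The
terms that reach $y$ thus add up to $N_{xy}$ times
\[
c^\dagger_{y\dn}\Phi_x
+(-1)^j\bigl(-S^-_xc_{y\dn}+n_{x\dn}c_{y\up}\bigr).
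\]
All other terms are odd and supported away from $y$, so they anticommute with
$A^\dagger_{y\up}$. On a single site,
\[
\{c^\dagger_\dn,A^\dagger_\up\}=\Phi^\dagger,\quad
\{c_\dn,A^\dagger_\up\}=-S^+,\quad
\{c_\up,A^\dagger_\up\}=n_\dn .
\]
This gives the operator identity
\begin{multline}
N_{xy}^{-1}\{\Li^jA_{x\up},A^\dagger_{y\up}\}\\
=\Phi^\dagger_y\Phi_x
+\zeta_x\zeta_y\bigl(S^+_yS^-_x+n_{y\dn}n_{x\dn}\bigr),
\label{eq:sumrule}
\end{multline}
and its image under exchange of the spins. Define
\[
\W_\Lambda(\omega)=\frac1{2|\Lambda|^2}
\sum_{\substack{x\ne y\in\Lambda\\ \sigma}}
\frac{\Re\bar\omega(\{\Li^jA_{x\sigma},A^\dagger_{y\sigma}\})}{N_{xy}} ,
\]
with $j$ the distance from $x$ to $y$. By Eq.~\eqref{eq:sumrule} this differs
from $\bar\omega(W_\Lambda)$ only by the terms $x=y$. The inequality in
\eqref{eq:Wbound} follows from Cauchy--Schwarz, because all terms of
$W_\Lambda$ are nonnegative.

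The equations of motion read $gA=(h-\Li)c$ and
$gA^\dagger=(h+\Li)c^\dagger$, with $h$ acting on the site index. By (iii),
$\omega(X\Li Y)=-\omega((\Li X)Y)$. Hence $\W_\Lambda$ is a finite real linear
combination of the quantities
\[
\Re\sum_\sigma\bar\omega(c^\dagger_{r\sigma}\Li^kc_{0\sigma}),\qquad
\Re\sum_\sigma\bar\omega(c_{r\sigma}\Li^kc^\dagger_{0\sigma}).
\]
These are $s$-derivatives of uniform probes at $s=0$. By (iv) they are limits
of finite differences, uniformly in $\omega$.
\end{proof}

\subsection{Short pulses}

For a continuous gauge-invariant function $Q$ on $\G$ and $\eta\ge0$ define
\begin{equation}
F(Q,\eta)=\max_{\omega\in\G}\bigl[Q(\omega)+2\eta\Re\varphi(\omega)\bigr].
\label{eq:F}
\end{equation}
Since $\G$ is gauge invariant, $\Re\varphi$ may be replaced by $|\varphi|$.
For a linear combination $Q=\sum_{i=1}^p\lambda_iO_i$ of probes we now
realize $F$ as the response to a weak perturbation. We cannot simply add $Q$
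to $H$, because $b(s)$ is not linear in the fields and the determinant
structure would be lost. Instead we let an auxiliary fermion carry the
particle from one time to the other.

Introduce auxiliary modes $f_{ix\sigma}$ with vacuum $|0\rangle$, and a
parameter $\theta>0$. In the notation of Eq.~\eqref{eq:probe}, with an index
$i$ for the probe, put
\begin{align*}
B_i&=\theta\sum_{x,\sigma}f^\dagger_{ix\sigma}\,b_{ix\sigma}(s_i),\\
B_i'&=\frac{\lambda_i}{\theta}\sum_{x,\sigma}
w_{ix}\,a_{i,x+r_i,\sigma}\,f_{ix\sigma}.
\end{align*}
We attach pair sources to the first probe. If it is of type $(c^\dagger,c)$,
they are
\[
B_0=\eta\sum_x\Phi_x(s_1),\qquad B_0'=\eta\sum_x\Phi^\dagger_x .
\]
For the other type we interchange $\Phi$ and $\Phi^\dagger$. Then $B_0$
commutes with $B_1$, and $B_0'$ with $B_1'$. Let
$U_1=e^{\epsilon B_1+\epsilon^2B_0}$ and $U_i=e^{\epsilon B_i}$ for $i>1$, and
define $U_i'$ in the same way from the primed operators. The pulse is
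\[
M=U_1'\cdots U_p'\;\prod_iU_i ,
\]
where the last product is ordered so that $s_i$ increases to the right. Its
partition function is
\begin{equation}
Z=\Tr\bigl[e^{-\beta H}\langle0|M^\dagger M|0\rangle\bigr]>0 .
\label{eq:Z}
\end{equation}
We write $Z_0=\Tr e^{-\beta H}$.

\begin{lemma}\label{lem:pulse}
With $\lim_L$ denoting either the upper or the lower limit,
\[
\lim_{\theta\to0}\lim_{\epsilon\to0}\lim_{L\to\infty}
\frac{\ln(Z/Z_0)}{2\epsilon^2V}=F(Q,\eta).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Define the Hermitian extensive operator
\[
K=2\sum_i\lambda_iO_i+2\Re(B_0+B_0')
+\theta^2\sum_{i,x,\sigma}b^\dagger b ,
\]
where from now on $b$ stands for $b_{ix\sigma}(s_i)$, and other repeated
indices are suppressed in the same way. We claim that for small $\epsilon$
\begin{equation}
e^{-C\epsilon^3V}e^{\epsilon^2K}\le\langle0|M^\dagger M|0\rangle
\le e^{C\epsilon^3V}e^{\epsilon^2K}.
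\label{eq:opineq}
\end{equation}
Constants may depend on everything except $L$ and $\epsilon$.

Fix a vector $\chi$ of the physical system. Let
$\Psi=Me^{-\epsilon^2K/2}\chi\otimes|0\rangle$, and let
$\langle\cdot\rangle$ be the normalized expectation in $\Psi$. Then
$\partial_\epsilon\ln\|\Psi\|^2=2\Re\langle G\rangle$, where
$G=(\partial_\epsilon M)M^{-1}-\epsilon MKM^{-1}$. By (iv),
\begin{multline}
G=\sum_{i\ge1}(B_i+B_i')+\epsilon\sum[B,\tilde B]\\
+\epsilon(2B_0+2B_0'-K)+O(\epsilon^2V).
\label{eq:G}
\end{multline}
The second sum runs over pairs from $\{B_i,B_i'\}_{i\ge1}$ with $B$ to the
left of $\tilde B$ in $M$.

The operator $MfM^{-1}$ annihilates $\Psi$, and by (iv) it equals
$f-\epsilon\theta b+O(\epsilon^2)$. Therefore
\begin{equation}
f\Psi=\epsilon\theta\,b\Psi+O(\epsilon^2)\|\Psi\| .
\label{eq:fPsi}
\end{equation}
Up to $O(\epsilon^2V)$ this gives
\[
\langle B_i\rangle=\epsilon\theta^2\sum\langle b^\dagger b\rangle,\qquad
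\langle B_i'\rangle=\epsilon\lambda_i\sum w\langle ab\rangle .
\]
For the commutators we use
\[
[af_x,f_y^\dagger b]=\delta_{xy}\,ab-f_y^\dagger\{a,b\}f_x ,
\]
where $x$ and $y$ include the spin. Thus $[B_i',B_i]$ is $\lambda_i\sum w\,ab$
plus terms with an $f$ on the right. Commutators between different probes
consist only of terms with an $f$ on the right or an $f^\dagger$ on the left.
The coefficients of all these terms are anticommutators of quasilocal odd
operators, whose norms add up to $O(V)$. By Eq.~\eqref{eq:fPsi} the terms have
total expectation $O(\epsilon V)$. Inserting everything in Eq.~\eqref{eq:G},
the contributions of order $\epsilon V$ to the real part cancel by the
definition of $K$. So $\Re\langle G\rangle=O(\epsilon^2V)$, and integration
over $\epsilon$ gives
$\ln(\|\Psi\|^2/\|\chi\|^2)=O(\epsilon^3V)$ uniformly in $\chi$. This is
\eqref{eq:opineq}.

\emph{Step 2.} Put $\kappa=\epsilon^2$, $\rho=e^{-\beta H}/Z_0$ and
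$z=\Tr\rho e^{\kappa K}$. Step 1 shows that
$\ln(Z/Z_0)=\ln z+O(\epsilon^3V)$. We now show that
\begin{equation}
\lim_{\kappa\to0}\lim_{L\to\infty}\frac{\ln z}{\kappa V}
=\max_{\omega\in\G}[K]_\omega .
\label{eq:response}
\end{equation}
The Golden--Thompson inequality gives $Z_0z\ge\Tr e^{-\beta H+\kappa K}$. By
(i), the left side of \eqref{eq:response} is therefore at least $[K]_\omega$
for every $\omega\in\G$.

For the opposite bound consider the density matrices
\[
\rho_1=\frac{e^{\kappa K/2}\rho\,e^{\kappa K/2}}{z},\qquad
\rho_2=\frac{\rho^{1/2}e^{\kappa K}\rho^{1/2}}{z}.
\]
Convexity of $\ln z$ in $\kappa$ gives $\ln z\le\kappa\Tr\rho_1K$. The two
matrices have the same spectrum, hence the same entropy $S$. Moreover, by
(iv),
\[
\Tr\rho_2H=\Tr\rho_1e^{-\kappa K/2}He^{\kappa K/2}
=\Tr\rho_1H+O(\kappa V).
\]
Since $\rho_2\le e^{2\kappa\|K\|}\rho$ and the logarithm is operator monotone,
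the relative entropy of $\rho_2$ with respect to $\rho$ is at most
$2\kappa\|K\|$. Consequently
\[
S(\rho_1)-\beta\Tr\rho_1H\ge\ln Z_0-O(\kappa V).
\]
By (i) and (ii), every limit point of $\rho_1$ as $L\to\infty$ and then
$\kappa\to0$ lies in $\G$. This proves \eqref{eq:response}.

Finally, (iii) gives
$[K]_\omega=2Q(\omega)+4\eta\Re\varphi(\omega)+O(\theta^2)$ uniformly on $\G$.
\end{proof}

\subsection{A Lee--Yang inequality}

\begin{lemma}\label{lem:LY}
Let $O$ be a probe, and let $Q$ be a uniform limit on $\G$ of real linear
combinations of probes. For $\delta>0$ and $\eta_\pm\ge0$,
\begin{equation}
F(Q+\delta O,\eta_+)+F(Q-\delta O,\eta_-)\le2F(Q,\bar\eta),
\label{eq:LY}
\end{equation}
where $\bar\eta^2=\delta^2+(\eta_+^2+\eta_-^2)/2$.
\end{lemma}

\begin{proof}
Since $F$ is continuous in $Q$ for the uniform norm, we may take
$Q=\sum_{i\ge2}\lambda_iO_i$. Let $O_1=O$, and write $Z(\lambda_1,\eta)$ for
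the partition function \eqref{eq:Z}. We show that for real $t_-<t_+$ the
function
\begin{equation}
t\mapsto\ln Z\bigl(t,\sqrt{(t-t_-)(t_+-t)}\,\bigr)
\label{eq:arc}
\end{equation}
is concave on $[t_-,t_+]$.

Because of the ordering in $M$ and because $2s_0<\beta$, the trace
\eqref{eq:Z} contains only forward propagators $e^{-\tau H}$ with $\tau\ge0$.
Apply the Trotter formula to each of them, and write the trace as a Grassmann
integral over the physical fields with one time slice per factor. Each $U_i$
and $U_i'$ contains either only creation or only annihilation operators of
the physical system, so it is already normal ordered in these fields. The
auxiliary vacuum expectation follows from Wick's theorem. It is the
exponential of
\[
\epsilon^2\sum\bigl[\lambda_iw\,(ab+b^\dagger a^\dagger)
+\theta^2b^\dagger b\bigr],
\]
where the letters now denote the Grassmann variables on the corresponding
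slices. Labeling sites and slices together by $k$ or $l$, the integrand is
\begin{multline*}
\exp\Bigl[-\sum_\sigma\bar\psi_\sigma D\psi_\sigma
+\sum_kX_k\bar\psi_{k\up}\bar\psi_{k\dn}
+\sum_lY_l\psi_{l\dn}\psi_{l\up}\Bigr]\\
\times\prod_{(k,l)}
\bigl(1+\gamma\,\bar\psi_{k\up}\bar\psi_{k\dn}\psi_{l\dn}\psi_{l\up}\bigr).
\end{multline*}
The product runs over the interaction vertices, and
$\gamma=e^{g\Delta\tau}-1>0$. The matrix $D$ is real and the same for both
spins. It has the form $D=D_0+\epsilon^2\lambda_1J$, where $J$ has entries
$0,\pm1$ and at most one nonzero entry in each row and column. The pair
sources sit exactly on those rows and columns. As diagonal matrices they are
\[
X=\epsilon^2\eta\,JJ^T,\qquad Y=\epsilon^2\eta\,J^TJ .
\]

For arbitrary diagonal $X$ and $Y$, expansion in the sources shows that the
Gaussian integral without vertices equals
\[
\sum_{|I|=|I'|}X^IY^{I'}\bigl(\det D_{I^c,I'^c}\bigr)^2
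=\det\begin{pmatrix}X&D\\-D^T&Y\end{pmatrix},
\]
with $X^I=\prod_{k\in I}X_k$. A vertex acts on this expression as
$1+\gamma\,\partial_{X_k}\partial_{Y_l}$. Only terms with equally many sources
of both kinds occur. We may therefore evaluate $Z$ along the arc
\eqref{eq:arc} by taking $\lambda_1=t$ and
\[
X=\epsilon^2(t-t_-)JJ^T,\qquad Y=\epsilon^2(t_+-t)J^TJ .
\]
With this choice the integral is a real polynomial $q(t)$. Up to an overall
sign,
\[
q(t)=\prod_{(k,l)}(1-\gamma\,\partial_{u_k}\partial_{v_l})
\det\mathcal M\Big|_{u=v=0},
\]
where $u$ and $v$ are diagonal matrices of variables and
\[
\mathcal M=\begin{pmatrix}X+u&D\\D^T&-Y+v\end{pmatrix}.
\]
The matrix $\mathcal M$ is real symmetric for real arguments. The coefficient
of $\epsilon^2t$ in it is
\[
\begin{pmatrix}JJ^T&J\\J^T&J^TJ\end{pmatrix}
=\begin{pmatrix}J\\J^TJ\end{pmatrix}
\begin{pmatrix}J\\J^TJ\end{pmatrix}^{\!T}\ge0 .
\]
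If $t$ and all $u_k,v_l$ lie in the open upper half plane, $\mathcal M$ thus
has positive definite imaginary part and $\det\mathcal M\neq0$. A polynomial
with this nonvanishing property is called stable.

We use two standard properties \cite{LS,BB}. If $p_1$ and $p_2$ are stable,
then $p_1(-\partial)p_2$ is stable or identically zero. The same is true after
setting a variable of a stable polynomial to a real value. The polynomial
$1-\gamma z_1z_2$ is stable. Hence $q$ has only real zeros or vanishes
identically.

In the Trotter limit $q$ converges locally uniformly to a polynomial that
equals $Z>0$ on $[t_-,t_+]$. By Hurwitz's theorem this polynomial has only
real zeros. None lies in $[t_-,t_+]$, so its logarithm is concave there.

Choose the arc through $(t,\eta)=(\delta,\eta_+)$ and $(-\delta,\eta_-)$.
Along it $t^2+\eta^2$ is affine in $t$, so it passes through $(0,\bar\eta)$.
Concavity gives
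\[
Z(\delta,\eta_+)\,Z(-\delta,\eta_-)\le Z(0,\bar\eta)^2 ,
\]
and Lemma~\ref{lem:pulse} turns this into \eqref{eq:LY}.
\end{proof}

\subsection{Removing staggered order}

To use Lemma~\ref{lem:sum} we need states in which the staggered terms of
Eq.~\eqref{eq:W} vanish. An arbitrarily weak preference for pairing selects
such states.

\begin{lemma}\label{lem:regular}
The staggered magnetization vanishes in every $\omega\in\G$. If $Q$ is a real
multiple of a uniform probe and $\eta>0$, the maximum in $F(Q,\eta)$ is
attained at a state $\omega$ with $\varphi(\omega)\ge0$ and
\[
\lim_{|\Lambda|\to\infty}\W_\Lambda(\omega)=\varphi(\omega)^2 .
\]
\end{lemma}

\begin{proof}
The first statement is the Gaussian domination argument of Ref.~\cite{KK}.
With $\Sigma_x=n_{x\up}-n_{x\dn}$ we have
\[
H-\lambda\sum_x\zeta_x\Sigma_x
=H'+\frac g2\sum_x\Bigl(\Sigma_x-\frac{\lambda\zeta_x}{g}\Bigr)^2
-\frac{V\lambda^2}{2g},
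\]
where $H'$ is a real, spin-independent one-body operator. In the Trotter
formula, write the exponential of each square as a Gaussian average of
$e^{i\xi(\Sigma_x-\lambda\zeta_x/g)}$. The traces over the two spin species
are complex conjugates, and $\lambda$ enters the average only through a
phase. The field therefore raises the pressure by at most $\lambda^2/2g$. By
(i), $\lambda[\sum\zeta_x\Sigma_x]_\omega\le\lambda^2/2g$ for all real
$\lambda$, so $[\sum\zeta_x\Sigma_x]_\omega=0$. Since $\G$ is invariant under
spin rotations, the other components vanish too.

The staggered density $N_\pi=\sum_{x,\sigma}\zeta_xn_{x\sigma}$ is a probe.
Translation by one site maps $\G$ to itself, preserves $Q$ and $\varphi$, and
reverses $N_\pi$. Thus $F(Q+\lambda N_\pi,\eta)$ is even in $\lambda$.
Lemma~\ref{lem:LY} with $\eta_\pm=\eta$, together with $|\varphi|\le1$, gives
\[
F(Q+\lambda N_\pi,\eta)\le F\bigl(Q,\sqrt{\eta^2+\lambda^2}\,\bigr)
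\le F(Q,\eta)+\frac{\lambda^2}{\eta}.
\]
Every maximizer $\omega$ of $F(Q,\eta)$ therefore satisfies
$\lambda N_\pi(\omega)\le\lambda^2/\eta$ for all real $\lambda$, so that
$N_\pi(\omega)=0$. It also has $\varphi(\omega)\ge0$, since otherwise a gauge
rotation would increase $\Re\varphi$.

The maximizers form a closed face of $\G$, which contains an ergodic state.
In that state and its translates, the variances of the averages in
Eq.~\eqref{eq:W} tend to zero. Only $\Phi_\Lambda$ can have a nonzero mean.
Hence $\bar\omega(W_\Lambda)\to\varphi(\omega)^2$.
\end{proof}

\subsection{Proof of the theorem}

Let $O$ be a uniform probe, with extreme values $O_{\max}$ and $O_{\min}$ on
$\G$. Fix $\eta>0$. Let $\omega_\pm$ be the states given by
Lemma~\ref{lem:regular} for $Q=\pm O$, and put
$\varphi_\pm=\varphi(\omega_\pm)$. Since $F(\pm O,\eta)\ge\max_\G(\pm O)$ and
$\varphi_\pm\le1$,
\begin{equation}
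O(\omega_+)-O(\omega_-)\ge O_{\max}-O_{\min}-4\eta .
\label{eq:spread}
\end{equation}

By Lemma~\ref{lem:sum} we may apply Lemma~\ref{lem:LY} with $Q=-\W_\Lambda$.
We choose $\eta_\pm=\varphi_\pm$ and let $|\Lambda|\to\infty$. Using
$\omega_\pm$ as trial states,
\[
F(-\W_\Lambda\pm\delta O,\varphi_\pm)
\ge\pm\delta\,O(\omega_\pm)+\varphi_\pm^2-o(1).
\]
On the other hand, \eqref{eq:Wbound} gives
\[
F(-\W_\Lambda,\bar\eta)
\le\max_{\varphi\ge0}\,(2\bar\eta\varphi-\varphi^2)+o(1)=\bar\eta^2+o(1).
\]
Inequality \eqref{eq:LY} becomes
\[
\delta\bigl[O(\omega_+)-O(\omega_-)\bigr]+\varphi_+^2+\varphi_-^2
\le2\delta^2+\varphi_+^2+\varphi_-^2 .
\]
The condensate terms cancel. Dividing by $\delta$ and letting $\delta\to0$
gives $O(\omega_+)\le O(\omega_-)$. By \eqref{eq:spread},
$O_{\max}-O_{\min}\le4\eta$, and $\eta$ was arbitrary. \hfill$\square$

\section{Results}
\label{sec:results}

We now apply the theorem to the observables of Ref.~\cite{GW}, using the
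following observation. Let $(\beta_n,\mu_n,g_n)\to(\beta,\mu,g)$. For each $n$
take an equilibrium state at these parameters, or the Gibbs state on a torus
of side $L_n\to\infty$, even or odd. By (i), (ii) and the locally uniform
convergence of the pressure, all limit points of the sequence are equilibrium
states at $(\beta,\mu,g)$. Suppose a local, translation-averaged observable is
constant on $\G$ for all parameters. It is then a continuous function of the
parameters, and its finite-volume values converge to that function uniformly
on compact sets.

\subsection{Chemical potential}

The filling $\nu$ is the uniform probe with $(a,b)=(c^\dagger,c)$, $r=0$ and
$s=0$. It is therefore single valued and continuous. So are
$\ef=(3\pi^2\nu)^{2/3}$ and $\mu/\ef$ in three dimensions. In particular,
phases of different density never coexist.

The same conclusion holds when the temperature is varied at fixed filling.
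Suppose $\nu$ took the same value at $\mu_1<\mu_2$. Then $P$ would be affine
between them, and by (i) an equilibrium state at $\mu_1$ would also be one at
$\mu_2$. This is impossible, since a KMS state of the fermion algebra
determines its dynamics \cite{BR}. Furthermore,
$P-2\beta^{-1}\ln(1+e^{\beta\mu})$ is bounded in $\mu$, so by convexity $\nu$
runs from $0$ to $2$. Thus $\mu\mapsto\nu$ is a continuous increasing
bijection onto $(0,2)$, and its inverse $\mu(\nu,T,g)$ is jointly continuous.

\subsection{Energy per particle}

The kinetic energy per site $e_{\rm kin}$ is a linear combination of uniform
probes with $s=0$. Let $n_2=\bar\omega(n_{0\up}n_{0\dn})$ be the double
occupancy. The $s$-derivative at $s=0$ of the on-site probe is
\begin{equation}
\Re\sum_\sigma\bar\omega(c^\dagger_{0\sigma}\Li c_{0\sigma})
=e_{\rm kin}-\mu\nu-2gn_2 ,
\label{eq:GM}
\end{equation}
so $n_2$ is constant on $\G$ as well. The energy per particle
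$E/N=(e_{\rm kin}-gn_2)/\nu$ is therefore continuous, and so is its ratio to
the free-gas value $3\ef/5$.

All first derivatives of the finite-volume pressure with respect to $\beta$,
$\mu$ and $g$ now converge locally uniformly. Hence $P$ is continuously
differentiable for $\beta>0$, $g>0$ and all $\mu$. The entropy is continuous
and there is no latent heat.

\subsection{Contact density}

With the definition used in Ref.~\cite{GW}, the contact density is
\begin{equation}
\frac{\mathcal C}{\ef^2}=\frac{g^2\,n_2}{4(3\pi^2\nu)^{4/3}} .
\end{equation}
It has a unique thermodynamic limit at every temperature, including $T_c$,
and it is continuous at fixed chemical potential and at fixed filling.
However steeply the contact varies near $T_c$, it cannot jump at any nonzero
lattice spacing. Since the convergence is locally uniform in $g$, any
finite-volume tuning of the coupling with $g_L\to g$ leads to the same limit
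as the infinite-volume tuning of Ref.~\cite{GW}.

\subsection{Pair condensate}

Let $\varphi_*=\max_\G|\varphi|$ be the spontaneous pair amplitude. By the
theorem and Lemma~\ref{lem:sum}, $\W_\Lambda$ is constant on $\G$.
Lemma~\ref{lem:regular} with $Q=0$ shows that this constant tends to
$\varphi_*^2$. The spin terms in Eq.~\eqref{eq:W} vanish asymptotically in
each ergodic equilibrium state, and hence in each equilibrium state. With
$m_\Lambda=m_{\Lambda\up}+m_{\Lambda\dn}$ we obtain
\begin{equation}
\lim_{|\Lambda|\to\infty}
\bar\omega\bigl(\Phi_\Lambda^\dagger\Phi_\Lambda+\tfrac14m_\Lambda^2\bigr)
=\varphi_*^2\quad\text{for all }\omega\in\G .
\end{equation}
If one equilibrium state is superfluid, then every equilibrium state has the
same total amount of pair and checkerboard long-range order. A superfluid
thus never coexists with a disordered phase. The checkerboard term cannot be
dropped in general, because a symmetry rotates the two orders into each other
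at half filling.

\section{Summary and Conclusion}

We have proved that the attractive Hubbard model on $\mathbb Z^d$ has a
continuously differentiable pressure at all nonzero temperatures. For the
lattice unitary Fermi gas, the thermodynamic limits of $\mu/\ef$, $E/N$ and
$\mathcal C/\ef^2$ exist and are continuous across the superfluid transition.
This turns the numerical observation of Ref.~\cite{GW} that the contact does
not jump into an exact statement at every lattice spacing. No assumption on
the location or the nature of the transition is needed.

Several questions remain open. We obtain no rate of convergence in $L$ and no
new numerical values. We do not prove that the transition exists, or that
$\varphi_*$ vanishes continuously at it. Finally, the sum rule
\eqref{eq:sumrule} and the locality estimate (iv) are specific to the
lattice, so our argument does not exclude a jump that forms only in the limit
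$\nu\to0$. Excluding it would require a modulus of continuity that is uniform
in the lattice spacing.

\begin{thebibliography}{99}
\bibitem{Ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein,
Science \textbf{335}, 563 (2012).
\bibitem{Jensen2} S. Jensen, C. N. Gilbreth, and Y. Alhassid,
arXiv:2408.16676.
\bibitem{Burovski} E. Burovski, N. Prokof'ev, B. Svistunov, and M. Troyer,
New J. Phys. \textbf{8}, 153 (2006).
\bibitem{GW} O. Goulko and M. Wingate, Phys. Rev. A \textbf{93}, 053604
(2016); arXiv:1507.08230.
\bibitem{Sagi} Y. Sagi, T. E. Drake, R. Paudel, and D. S. Jin, Phys. Rev.
Lett. \textbf{109}, 220402 (2012).
\bibitem{Mukherjee} B. Mukherjee \emph{et al.}, Phys. Rev. Lett.
\textbf{122}, 203402 (2019).
\bibitem{Carcy} C. Carcy \emph{et al.}, Phys. Rev. Lett. \textbf{122}, 203401
(2019).
\bibitem{Jensen1} S. Jensen, C. N. Gilbreth, and Y. Alhassid, Phys. Rev.
Lett. \textbf{125}, 043402 (2020).
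\bibitem{Haussmann} R. Haussmann, W. Rantner, S. Cerrito, and W. Zwerger,
Phys. Rev. A \textbf{75}, 023610 (2007).
\bibitem{RMZT} C. Rayudu, T. Misawa, A. Zhao, and J. Takahashi,
\emph{Lee-Yang theorem for fermions}, arXiv:2609.23942.
\bibitem{KK} K. Kubo and T. Kishi, Phys. Rev. B \textbf{41}, 4866 (1990).
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{Goto} Y. Goto, \emph{Stability and thermodynamic limit of $N+M$
fermion systems with point interactions}, arXiv:2612.22150.
\bibitem{Raoufi} A. Raoufi, Ann. Probab. \textbf{48}, 760 (2020).
\bibitem{LS} E. H. Lieb and A. D. Sokal, Commun. Math. Phys. \textbf{80}, 153
(1981).
\bibitem{BB} J. Borcea and P. Br\"and\'en, Invent. Math. \textbf{177}, 541
(2009); Commun. Pure Appl. Math. \textbf{62}, 1595 (2009).
\bibitem{MSS} A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. Math.
\textbf{182}, 327 (2015).
\bibitem{HL} A. B. Harris and R. V. Lange, Phys. Rev. \textbf{157}, 295
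(1967).
\bibitem{BR} O. Bratteli and D. W. Robinson, \emph{Operator Algebras and
Quantum Statistical Mechanics 2}, 2nd ed. (Springer, Berlin, 1997).
\bibitem{AM} H. Araki and H. Moriya, Rev. Math. Phys. \textbf{15}, 93 (2003).
\bibitem{BdSP} J.-B. Bru and W. de Siqueira Pedra, Mem. Am. Math. Soc.
\textbf{224}, no.~1052 (2013); arXiv:1902.08047.
\end{thebibliography}

\end{document}
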